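\documentclass[aps,prx,reprint,floatfix,nofootinbib]{revtex4-2}
\usepackage{braket,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Fitting Noise Models to Arbitrary Quantum Computers Within a Constant Factor of the Optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No quantum computer follows its noise model exactly, so the parameters of the model have to be chosen to fit as well as possible. We give a polynomial-time method for this task with a proven approximation factor. It applies to the unified model of depolarizing, preparation, measurement and relaxation errors, to its extension by coherent detuning, and to sparse Pauli--Lindblad models with crosstalk. The device may have arbitrary output distributions, and none of its operations is trusted. From $\mathcal{O}(\kappa n/\varepsilon^{2})$ shots on $n$ qubits we obtain a physical model whose largest Hellinger distance from the device, over all circuits of a given depth, is at most $\mathcal{O}(\sqrt{\kappa})$ times the best possible, plus $\varepsilon$. Here $\kappa$ is the ratio of the largest to the smallest accumulated error rate allowed in the model, and each such rate is at most one. The factor has no other dependence on the number of qubits, the depth or the noise level. We also prove that a factor below two can require exponentially many shots, and that with detuning the factor $\sqrt{\kappa}$ is optimal up to a logarithm.
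\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A noise model is useful when it predicts what a quantum computer will output. No model of manageable size is exact, since hardware also suffers from leakage, memory effects and rare chip-wide bursts of errors \cite{McEwen}. The practical task is therefore to find the best parameters of a model that is known to be incomplete.

Georgopoulos, Emary and Zuliani \cite{GEZ} combined gate infidelities, state preparation and measurement (SPAM) errors and thermal relaxation into a \textit{unified noise model} (UNM). They tuned its parameters with a genetic algorithm so as to reduce the Hellinger distance to an IBM device on a quantum walk circuit. With $50$ generations the distance fell by about $85\%$ on four qubits and by about $18\%$ on twelve. Their search simulates the circuit for every candidate, treats one circuit at a time and gives no bound on how far the result is from the best fit. It performed worse when the relaxation times were included.

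In this work we fit all the parameters, for all circuits of a given size at once, and without simulating the register. Let $d(P,\theta)$ be the largest Hellinger distance, over these circuits, between the device $P$ and the model with parameters $\theta$. In polynomial time we find $\hat\theta$ with
\begin{equation}
    d(P,\hat\theta)\leq \mathcal{O}(\sqrt{\kappa})\,\min_{\theta}d(P,\theta)+\varepsilon, \label{eq:informal}
\end{equation}
where $\kappa$ is the dynamic range of the parameter set that is searched (Theorem \ref{thm:main}). The result extends to coherent detuning and to the sparse Pauli--Lindblad model used in error mitigation \cite{vandenBerg}. It rests on two facts. A constant number of calibration settings distinguishes any two models almost as well as the best circuit does. Moreover, the statistics of these settings can be estimated in a way that does not let errors outside the model add up over the qubits. Calibration by plain averaging lacks the second property and can miss the optimum by a factor of order $\sqrt{n}$.

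Later fitting methods use several circuits, other optimizers or richer channels \cite{Weber,Ji,Sakai}. They too simulate the circuits, and their quality is assessed empirically. Scalable protocols with guarantees exist for Pauli noise \cite{FlammiaWallman,ACES,vandenBerg}. The closest to ours is that of Chen, Zhang, Jiang and Flammia \cite{CZJF}, which learns a whole noisy gate set under the assumption that the device lies in the model class. Violations of a model have been bounded from data for error mitigation \cite{Govia} and explored numerically for linearized gate set tomography \cite{Miller}.

Guarantees relative to the best member of a class are called \textit{agnostic}. They are known for a single channel in an average-case distance \cite{Wadhwa} and for the coefficients of a Lindbladian \cite{Mobus}, in both cases with trusted preparation and measurement. Arulandu, Diakonikolas, Kane and Li \cite{ADKL} reduce agnostic tomography of product mixed states to classical robust statistics, and we follow that idea. In trace distance they lose a factor logarithmic in the inverse optimum, and they give evidence that no efficient algorithm achieves a constant. The choice of the Hellinger distance therefore matters. To our knowledge, \eqref{eq:informal} is the first agnostic guarantee for a noisy gate set that is uniform over circuits and has a factor independent of the size of the device. Our results are theoretical, and we report no experiments.

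Section \ref{sec:channels} describes the noise channels and Section \ref{sec:models} assembles them into models. Section \ref{sec:compare} relates arbitrary circuits to calibration circuits. Section \ref{sec:optimize} contains the algorithm, the main theorem and the lower bounds, and Section \ref{sec:concl} concludes. Two longer proofs are in the appendices.

\section{Quantum Noise Channels}\label{sec:channels}
We describe errors by rates, because rates add when channels are repeated. For a Pauli operator $W$ and $r\geq0$, let $\mathcal{F}_{W}(r)$ be the channel that applies $W$ a Poisson number of times with mean $r/2$. It multiplies every Pauli operator that anticommutes with $W$ by $e^{-r}$ and fixes the others. The first three error groups below are those of \cite{GEZ}.

\subsection{Error Group 1: Depolarizing Channel}
The channel $\mathcal{D}(r)=\mathcal{F}_{X}(r/2)\mathcal{F}_{Y}(r/2)\mathcal{F}_{Z}(r/2)$ multiplies $X$, $Y$ and $Z$ by $e^{-r}$. Its error probability is $\frac34(1-e^{-r})$.

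\subsection{Error Group 2: SPAM Channel}
Each preparation of qubit $q$ in $\ket{0}$ is followed by $\mathcal{F}_{X}(s_{q})$, and each measurement of it is preceded by $\mathcal{F}_{X}(m_{q})$. Relaxation during preparation is absorbed in $s_{q}$.

\subsection{Error Group 3: Relaxation and Dephasing Channel}
Over a time $\tau$, qubit $q$ undergoes amplitude damping with decay probability $1-e^{-\tau a_{q}}$, together with $\mathcal{F}_{Z}(\tau b_{q})$. Thus $a_{q}=1/T_{1}(q)$ and $\Gamma_{q}:=a_{q}/2+b_{q}=1/T_{2}(q)$. The observables $X$ and $Y$ are multiplied by $e^{-\tau\Gamma_{q}}$, while
\begin{equation}
    Z\mapsto e^{-\tau a_{q}}Z+(1-e^{-\tau a_{q}})I. \label{eq:damp}
\end{equation}

\subsection{Error Group 4: Detuning}
A qubit with detuning $\omega_{q}$ that idles for a time $\tau$ is rotated by $e^{-i\tau\omega_{q}Z/2}$. This coherent error commutes with the previous channel. We do not count $\omega_{q}$ among the rates.

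\section{Models for Quantum Noise}\label{sec:models}
The $n$ qubits are the vertices of a known connectivity graph of bounded degree with no isolated vertex. A circuit starts from $\ket{0}^{\otimes n}$ and consists of \textit{gate layers} and \textit{readout layers} in a fixed order, ending with a readout layer. A readout layer measures some qubits in the computational basis and prepares them again in $\ket{0}$. The content of a layer may depend on earlier outcomes, and the output is the list of all outcomes.

We write $\mathcal{C}(D,R)$ for the circuits with at most $RD$ gate layers and at most $R$ readout layers. The case $R=1$ consists of the ordinary circuits of depth at most $D$. Larger $R$ allows mid-circuit measurement and arbitrarily large total depth.

\subsection{Constructing the Models}
\paragraph{Unified Noise Model.} In a gate layer each qubit idles, receives an arbitrary single-qubit gate, or takes part in a CNOT along an edge. Every qubit is the control of at least one available CNOT. Idles have any chosen duration in $[0,1]$. A gate on $q$ has known duration $\tau_{q}\leq1$ and is followed by $\mathcal{D}(p_{q})$. A CNOT $e=(q,t)$ has known duration $\tau_{e}\leq1$ and is followed by $\mathcal{D}(p_{e})$ on its target $t$. Every qubit then relaxes for the duration of its operation. SPAM errors act as above.

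\paragraph{Detuned Model.} This is the UNM with Error Group 4 added.

\paragraph{Sparse Pauli--Lindblad (SPL) Model.} Following \cite{vandenBerg,CZJF}, the model treats single-qubit gates as noiseless, and they are not counted in the depth. A gate layer is one of a constant number of unitaries $U_{k}$, each a product of CZ gates on a matching, and every edge occurs in one of them. The layer $U_{k}$ is followed by $\prod_{W}\mathcal{F}_{W}(\lambda_{k,W})$. The product runs over all nontrivial Pauli operators on one qubit or on one edge, including edges that carry no gate. SPAM errors act as above.

Different SPL parameters can give identical predictions \cite{Chen23,CZJF}. Appendix \ref{ap:spl} defines a linear space of \textit{gauge vectors} whose addition to the rates changes no output distribution. For the other two models we take this space to be $\{0\}$.

All constants below, including those in $\mathcal{O}(\cdot)$, depend only on the degree of the graph and the number of layers $U_{k}$. Vector norms are Euclidean.

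\subsection{Quantum Noise Parameters}\label{subsec:params}
Gate errors act up to $D$ times per readout layer, so we compare the rates on the following scale.

\begin{definition}[Exposure and parameter set]\label{def:box}
The exposure of a rate $\theta_{j}$ is $w_{j}(\theta)=\theta_{j}$ for a SPAM rate and $w_{j}(\theta)=D\theta_{j}$ for any other rate. A parameter set of level $v\in(0,1]$ and range $\kappa\geq1$ is a product $\Theta$ of closed intervals on which every exposure lies in $[v/\kappa,v]$. In the UNM we also allow all $s_{q}$ to be fixed at zero, as in the experiments of \cite{GEZ}. In the detuned model we take $v=1$ and $\omega_{q}\in[-1/D,1/D]$.
\end{definition}

This definition restricts the models that are searched and places no condition on the device. For orientation, the average single-qubit, two-qubit and readout errors quoted in \cite{GEZ} correspond at $D=20$ to exposures of about $0.03$, $0.86$ and $0.17$. The optimized error rates tabulated there lie within a factor of two of the calibrated ones.

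\section{Comparing Noise Models on All Circuits}\label{sec:compare}
We first bound how well any circuit can distinguish two models. We then construct simple circuits that come close to this bound.

\subsection{Preliminary Methods}
\paragraph{Hellinger Distance.} For distributions $\pi,\pi'$ put $\BC(\pi,\pi')=\sum_{y}\sqrt{\pi(y)\pi'(y)}$. The Hellinger distance is $h=\sqrt{1-\BC}$. It is a metric with values in $[0,1]$, it does not increase under processing of the data, and the total variation distance is at most $\sqrt2\,h$. The coefficient $\BC$ is multiplicative over independent samples.

\paragraph{Quality of a Fit.} Let $Q_{\theta,C}$ be the output distribution of circuit $C$ in the model with parameters $\theta$.

\begin{definition}[Device and optimum]
A device $P$ is any assignment of an output distribution $P_{C}$ to each $C\in\mathcal{C}(D,R)$. A shot is an independent sample from one $P_{C}$. We set
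\begin{equation*}
    d(P,\theta)=\sup_{C}h(P_{C},Q_{\theta,C}),\quad \opt(P)=\min_{\theta\in\Theta}d(P,\theta),
\end{equation*}
and define $d(\theta,\theta')$ between two models in the same way.
\end{definition}

The function $d$ obeys the triangle inequality. The next lemma shows that it is continuous in $\theta$, so the minimum exists.

\subsection{Sensitivity of Arbitrary Circuits}
The proof below uses the channel-extension method of quantum metrology \cite{FujiwaraImai,DKG,DM}.

\begin{lemma}\label{lem:sens}
(i) If $\theta,\theta'$ have non-negative rates and equal detunings, then
\begin{equation*}
    d(\theta,\theta')^{2}\leq\frac{R}{2}\sum_{j}\Big(\sqrt{w_{j}(\theta)}-\sqrt{w_{j}(\theta')}\Big)^{2}.
\end{equation*}
(ii) If $\theta,\theta'\in\Theta$ differ only in their detunings, then $d(\theta,\theta')^{2}\leq R\kappa D^{2}\|\omega-\omega'\|^{2}/16$.
\end{lemma}

\begin{proof}
Replace every operation by an isometry, keep outcomes in a record, and implement feed-forward as control on that record. Let $\psi,\psi'$ be the pure states of the two models. Applying isometries $V,V'$ changes $\braket{\psi|\psi'}$ by at most $\|V^{\dagger}V'-I\|$, which we call the cost of the step. A controlled step costs no more than its most expensive branch. The output distributions satisfy $\BC\geq|\braket{\psi|\psi'}|$, so $h^{2}$ is at most the total cost.

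Suppose a channel applies a unitary $G_{y}$ with $y$ drawn from $\pi$. Take $V=\sum_{y}\sqrt{\pi(y)}\,G_{y}\otimes\ket{y}$, or the corresponding integral. Changing $\pi$ to $\pi'$ then costs $1-\BC(\pi,\pi')$. Poisson distributions with means $r,r'$ have $\BC=e^{-\rho/2}$, where $\rho=(\sqrt r-\sqrt{r'})^{2}$. Changing $r$ to $r'$ therefore costs at most $\rho/4$ in $\mathcal{F}_{W}(r)$ and $3\rho/8$ in $\mathcal{D}(r)$.

For amplitude damping take $V\ket0=\ket{00}$ and $V\ket1=e^{-r/2}\ket{10}+\sqrt{1-e^{-r}}\ket{01}$. Then $V^{\dagger}V'=\mathrm{diag}(1,\beta)$, where $\beta$ is the coefficient $\BC$ between the indicators that the two Poisson variables are nonzero. Data processing gives $\beta\geq e^{-\rho/2}$, so the cost is at most $\rho/2$.

A duration $\tau\leq1$ multiplies $\rho$ by $\tau$. Each SPAM rate acts at most $R$ times before the last outcome, and each other rate at most $RD$ times. This proves (i).

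For (ii), detuning and $\mathcal{F}_{Z}(\tau b_{q})$ together are a $Z$ rotation by a Gaussian angle of mean $\tau\omega_{q}$ and variance $2\tau b_{q}$. Two such Gaussians have $\BC=\exp[-\tau(\omega_{q}-\omega_{q}')^{2}/(16b_{q})]$. Sum the costs over $RD$ layers and use $Db_{q}\geq1/\kappa$.
\end{proof}

A gauge transformation can make a rate negative, and Lemma \ref{lem:sens} then fails to apply. We avoid this by moving in small steps.

\begin{lemma}\label{lem:path}
If $\theta,\theta'\in\Theta$ have equal detunings and $g$ is a gauge vector, then
\begin{equation*}
    d(\theta,\theta')\leq\sqrt{R\kappa/(2v)}\;\|w(\theta'-\theta+g)\|.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\Delta=\theta'-\theta$ and $\theta^{(i)}=\theta+i\Delta/L\in\Theta$ for $0\leq i\leq L$. For large $L$ the point $\theta^{(i)}+(\Delta+g)/L$ has non-negative rates, and it makes the same predictions as $\theta^{(i+1)}$. Compare it with $\theta^{(i)}$ by Lemma \ref{lem:sens}(i), using $(\sqrt w-\sqrt{w'})^{2}\leq(w-w')^{2}/w$ and $w\geq v/\kappa$. Rates fixed at zero contribute nothing. This gives $d(\theta^{(i)},\theta^{(i+1)})\leq\sqrt{R\kappa/(2v)}\,\|w(\Delta+g)\|/L$. Now sum over $i$.
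\end{proof}

\subsection{Calibration Circuits}\label{subsec:tests}
A \textit{setting} is a Clifford circuit, possibly with random choices, that has at most $D$ gate layers followed by a readout of all qubits. A \textit{test} is a bit computed from its outcomes and random choices. The test \textit{fails} when this bit is $1$.

\begin{lemma}\label{lem:tests}
Let $D\geq5$. For each of the three models there are $\mathcal{O}(n)$ explicit tests, grouped in $\mathcal{O}(1)$ settings, and constants $c_{0},c_{1}\geq1$ with the following properties.
\begin{enumerate}
\item[(a)] In the model, the tests of a setting are independent.
\item[(b)] Test $i$ fails with probability $\mu_{i}(\theta)=\frac12(1-e^{-x_{i}(\theta)})$, where $x_{i}$ is linear in the rates and $0\leq x_{i}\leq c_{0}v$ on $\Theta$.
\item[(c)] For every real vector $\Delta$ of rates there is a gauge vector $g$ with $\|w(\Delta+g)\|\leq c_{1}\|x(\Delta)\|$.
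\end{enumerate}
\end{lemma}

\begin{table*}[!t]
\centering
\begin{tabular}{c|l|l}
\hline
Test & Operations & Exponent \\ \hline\hline
$0$ & none, with $\sigma=1$ & $x^{0}_{q}=s_{q}+m_{q}$ \\
$1$ & $[Z\to\sigma Z]$, then $\ell-1$ gates $Z$ & $x^{1}_{q}=x^{0}_{q}+\ell u_{q}$ \\
$2$ & $[Z\to\sigma Z]$, then $\ell$ idles & $x^{2}_{q}=x^{0}_{q}+u_{q}+\ell a_{q}$ \\
$3$ & $[Z\to\sigma X]$, $\ell/2$ idles, gate $X$, $\ell/2$ idles, $[X\to Z]$ & $x^{3}_{q}=x^{0}_{q}+u_{q}+2u'_{q}+\ell\Gamma_{q}$ \\
$4$ & $[Z\to\sigma X]$ on $t$, $\ell$ CNOTs, $[X\to Z]$ on $t$ & $x^{4}_{e}=x^{0}_{t}+u_{t}+u'_{t}+\ell(p_{e}+\tau_{e}\Gamma_{t})$ \\
$5$ & $[Z\to\sigma_{q}Z]$ on $q$ and $[Z\to\sigma_{t}Z]$ on $t$, one CNOT, with $\sigma=\sigma_{q}\sigma_{t}$ & $x^{5}_{e}=x^{0}_{t}+s_{q}+u_{q}+u_{t}+p_{e}+\tau_{e}a_{t}$ \\ \hline
\end{tabular}
\caption{Tests for the unified and detuned models. Tests $0$--$3$ act on and measure a qubit $q$. Tests $4$ and $5$ use a CNOT $e=(q,t)$ and measure $t$. The symbol $[W\to W']$ is a single-qubit Clifford gate that conjugates $W$ to $W'$, and all idles have duration one.}
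\label{table:tests}
\end{table*}

\begin{proof}
The SPL model is treated in Appendix \ref{ap:spl}. For the other two, let $\ell$ be the largest even integer not exceeding $D-3$, so that $D/3\leq\ell\leq D$. Put
\begin{equation*}
    u_{q}=p_{q}+\tau_{q}a_{q},\qquad u'_{q}=p_{q}+\tau_{q}\Gamma_{q}.
\end{equation*}
We use the tests of Table \ref{table:tests} for every qubit and every available CNOT. The random signs are independent and uniform. A test fails if the measured eigenvalue $y$ of $Z$ differs from $\sigma$.

Each of the types $0$--$3$ runs on all qubits in one setting. An edge colouring splits the types $4$ and $5$ into $\mathcal{O}(1)$ settings on disjoint pairs, with unused qubits idle. The model does not couple different tests of a setting, which gives (a).

For (b), propagate the measured $Z$ backwards. The noise of a single-qubit gate multiplies $Z$ by $e^{-u_{q}}$ and $X$ by $e^{-u'_{q}}$. A CNOT fixes $X_{t}$ and maps $Z_{t}$ to $Z_{q}Z_{t}$. Each term that contains an identity produced by \eqref{eq:damp} misses at least one of the random signs in $\sigma$, so it drops out of $\mathbb{E}[\sigma y]$. The central $X$ gate cancels the detuning in test $3$, and detuning does not act on the propagated observable in the other tests. Multiplying the decay factors gives $\mathbb{E}[\sigma y]=e^{-x}$ with the listed exponents. Each exponent is a combination of boundedly many exposures with bounded non-negative coefficients.

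For (c), solve the equations in the following order:
\begin{align*}
\ell u_{q}&=x^{1}_{q}-x^{0}_{q},\\
\ell a_{q}&=x^{2}_{q}-x^{0}_{q}-u_{q},\\
\ell p_{q}&=\ell u_{q}-\tau_{q}\ell a_{q},\\
(\ell+2\tau_{q})\Gamma_{q}&=x^{3}_{q}-x^{0}_{q}-u_{q}-2p_{q},\\
\ell p_{e}&=x^{4}_{e}-x^{0}_{t}-u_{t}-u'_{t}-\tau_{e}\ell\Gamma_{t},\\
s_{q}&=x^{5}_{e}-x^{0}_{t}-u_{q}-u_{t}-p_{e}-\tau_{e}a_{t}.
\end{align*}
Finally $b_{q}=\Gamma_{q}-a_{q}/2$ and $m_{q}=x^{0}_{q}-s_{q}$. Since $D\leq3\ell$, each exposure is a combination, with bounded coefficients, of boundedly many exponents on one edge and its endpoints. Each exponent occurs in $\mathcal{O}(1)$ of these combinations. Squaring and summing gives (c) with $g=0$.
\end{proof}

These are standard relaxation, echo and gate-repetition sequences. Separating preparation from readout errors with a CNOT, as in test $5$, appears in \cite{Lin}.

For the detuned model we add one setting with a \textit{phase test} on each qubit: $[Z\to\sigma X]$, then $\ell$ idles, then $[Y\to Z]$. These tests are independent as well. The same calculation gives their failure probabilities $\mu^{\mathrm{ph}}_{q}$ through
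\begin{equation}
    1-2\mu^{\mathrm{ph}}_{q}=e^{-\xi_{q}}\sin(\ell\omega_{q}),\qquad \xi_{q}=x^{3}_{q}-u'_{q}\in[0,c_{0}]. \label{eq:phase}
\end{equation}

From now on $M=\mathcal{O}(n)$ and $S=\mathcal{O}(1)$ count all tests and settings, and $\mu(\theta)\in\mathbb{R}^{M}$ lists the failure probabilities. A \textit{calibration circuit} repeats one setting $R$ times with fresh random choices. It belongs to $\mathcal{C}(D,R)$ and uses no feed-forward.

\section{Optimizing the Quantum Noise Parameters}\label{sec:optimize}
By Lemmas \ref{lem:path} and \ref{lem:tests}, it is enough to estimate $\mu(\theta)$ for the best model $\theta$. This vector can be far from the failure probabilities of the device itself, because a rare event can shift all $M$ coordinates together.

\subsection{Robust Estimation of the Test Statistics}
We use the following special case of a result of Diakonikolas, Kane and Pensia.

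\begin{fact}[{\cite[Proposition 1.6 and Section 3]{DKP}}]\label{fact:dkp}
There are absolute constants $\alpha\in(0,1/2)$ and $A$, and a polynomial-time algorithm, with the following property. Draw $N\geq A(M+\ln(1/\delta'))$ independent samples from a distribution on $\mathbb{R}^{M}$ with mean $\mu$ and covariance at most $\varsigma^{2}I$. Let an adversary inspect them and replace at most $\alpha N$ of them. From the resulting points the algorithm returns, with probability at least $1-\delta'$, a vector within $A\varsigma$ of $\mu$.
\end{fact}

A Hellinger discrepancy $\eta$ per shot amounts to only a small constant contamination of a batch of about $\eta^{-2}$ shots. Averaging over such a batch reduces the standard deviation by a factor of about $\eta$. Grouping samples in this way goes back to Le Cam \cite{LeCam}. As $\eta$ is unknown, we select the batch size by Lepski's method \cite{Lepski}.

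\begin{lemma}\label{lem:robust}
Let $\zeta,\delta\in(0,1)$ and $\eta_{0}=\alpha/\sqrt{8S}$. There is a polynomial-time estimator $\hat\mu$, using $\mathcal{O}((n+\ln(1/\delta))/\zeta^{2})$ shots of calibration circuits, with the following property. If $\theta\in\Theta$ satisfies $h(P_{C},Q_{\theta,C})\leq\eta\leq\eta_{0}$ for all calibration circuits $C$, then with probability at least $1-\delta$,
\begin{equation*}
    \|\hat\mu-\mu(\theta)\|=\mathcal{O}\big(\sqrt{v/R}\,(\eta+\zeta)\big).
\end{equation*}
The estimator is given neither $\theta$ nor $\eta$.
\end{lemma}

\begin{proof}
A \textit{batch of size $B$} consists of $B$ shots for each setting, and it yields the vector of the $M$ failure frequencies. In the model $\theta$ this vector has mean $\mu(\theta)$ and independent coordinates. Each coordinate has variance at most
\begin{equation*}
    \varsigma_{B}^{2}=\frac{c_{0}v}{RB}.
\end{equation*}
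For the tests of Lemma \ref{lem:tests} this follows from $\mu_{i}\leq x_{i}/2$, and for phase tests from $v=1$.

The distributions of a batch on the device and in the model, including the random choices, have $\BC\geq(1-\eta^{2})^{BS}$. Their total variation distance is therefore at most $\sqrt{2BS}\,\eta$. Call $B$ \textit{valid} if $B\eta^{2}\leq\eta_{0}^{2}$, in which case this distance is at most $\alpha/2$. The size $B=1$ is valid.

Let $B$ run over the powers of two up to $B_{\max}$, the least one that is at least $\zeta^{-2}$. Put $\delta_{B}=\delta B/(4B_{\max})$. For each $B$ collect
\begin{equation*}
    N_{B}=\big\lceil\max\{A,2/\alpha^{2}\}\,(M+\ln(1/\delta_{B}))\big\rceil
\end{equation*}
batches, and let $\hat\mu_{B}$ be the output of Fact \ref{fact:dkp} on their frequency vectors. The number of shots is $S\sum_{B}BN_{B}=\mathcal{O}(B_{\max}(M+\ln(1/\delta)))$.

For valid $B$, couple each batch to a model batch so that the pairs are independent and each pair differs with probability at most $\alpha/2$. By Hoeffding's inequality, more than $\alpha N_{B}$ pairs differ with probability at most $e^{-\alpha^{2}N_{B}/2}\leq\delta_{B}$. Since $\sum_{B}2\delta_{B}\leq\delta$, with probability at least $1-\delta$ we have
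\begin{equation}
    \|\hat\mu_{B}-\mu(\theta)\|\leq A\varsigma_{B}\quad\text{for all valid }B. \label{eq:valid}
\end{equation}

Output $\hat\mu=\hat\mu_{\hat B}$, where $\hat B$ is the largest size such that $\|\hat\mu_{\hat B}-\hat\mu_{B}\|\leq2A\varsigma_{B}$ for all $B\leq\hat B$. Let $B_{*}$ be the largest valid size used. By \eqref{eq:valid} it passes this check, so $\hat B\geq B_{*}$ and $\|\hat\mu-\mu(\theta)\|\leq3A\varsigma_{B_{*}}$. Either $B_{*}=B_{\max}$ or $2B_{*}$ is not valid. Hence $B_{*}^{-1/2}\leq\zeta+\sqrt2\,\eta/\eta_{0}$, which proves the claim.
\end{proof}

\subsection{Parameter Optimization}\label{subsec:paramopt}
The complete procedure has four steps.
\begin{enumerate}
\item Compute $\hat\mu$ by Lemma \ref{lem:robust} with $\zeta=\varepsilon/(c\sqrt\kappa)$, for a sufficiently large constant $c$.
\item For each test of Lemma \ref{lem:tests}, clip $\hat\mu_{i}$ to $[0,\frac12(1-e^{-c_{0}})]$ and set $\hat x_{i}=-\ln(1-2\hat\mu_{i})$.
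\item Choose the rates of $\hat\theta\in\Theta$ to minimize $\|x(\hat\theta)-\hat x\|$. This is a convex quadratic program.
\item In the detuned model, clip $e^{\xi_{q}(\hat\theta)}(1-2\hat\mu^{\mathrm{ph}}_{q})$ to $[-\sin(\ell/D),\sin(\ell/D)]$ and let $\ell\hat\omega_{q}$ be its arcsine.
\end{enumerate}

\begin{theorem}\label{thm:main}
Consider any of the three models, with $D\geq5$, $R\geq1$ and a parameter set $\Theta$ of range $\kappa$. Let $\varepsilon,\delta\in(0,1)$. The procedure uses
\begin{equation*}
    \mathcal{O}\big(\kappa\,(n+\ln(1/\delta))/\varepsilon^{2}\big)
\end{equation*}
shots of Clifford circuits chosen in advance. Its running time is polynomial in this number, $D$, $R$ and the length of the input. For every device $P$, with probability at least $1-\delta$, it returns $\hat\theta\in\Theta$ with
\begin{equation*}
    d(P,\hat\theta)\leq c\sqrt{\kappa}\,\opt(P)+\varepsilon.
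\end{equation*}
The constant $c$ is independent of $n$, $D$, $R$, $v$ and $\kappa$.
\end{theorem}

\begin{proof}
The resource bounds follow from Lemma \ref{lem:robust} and the convexity of step 3. Let $\theta$ attain $\eta=\opt(P)$. If $\eta>\eta_{0}$, the claim holds for $c\geq1/\eta_{0}$ because $d\leq1$. Otherwise, with probability at least $1-\delta$,
\begin{equation*}
    E:=\|\hat\mu-\mu(\theta)\|=\mathcal{O}\big(\sqrt{v/R}\,(\eta+\zeta)\big).
\end{equation*}

The interval in step 2 contains $\mu_{i}(\theta)$, and on it the map $\mu\mapsto-\ln(1-2\mu)$ has slope at most $2e^{c_{0}}$. Thus $\|\hat x-x(\theta)\|\leq2e^{c_{0}}E$. Since $\theta$ is feasible in step 3,
\begin{equation*}
    \|x(\hat\theta-\theta)\|\leq2\|\hat x-x(\theta)\|\leq4e^{c_{0}}E.
\end{equation*}
Lemma \ref{lem:tests}(c) gives a gauge vector $g$ with $\|w(\hat\theta-\theta+g)\|=\mathcal{O}(E)$. By Lemma \ref{lem:path}, replacing the rates of $\theta$ with those of $\hat\theta$ moves the model by $\mathcal{O}(\sqrt{R\kappa/v}\,E)$.

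In the detuned model $g=0$, so $\|\xi(\hat\theta)-\xi(\theta)\|=\mathcal{O}(E)$. By \eqref{eq:phase}, the quantity clipped in step 4 differs from $\sin(\ell\omega_{q})$ by at most
\begin{equation*}
    e^{c_{0}}\big(2|\hat\mu^{\mathrm{ph}}_{q}-\mu^{\mathrm{ph}}_{q}(\theta)|+|\xi_{q}(\hat\theta)-\xi_{q}(\theta)|\big).
\end{equation*}
The arcsine has slope at most $1/\cos1$ on the clipping interval. Hence $D\|\hat\omega-\omega\|=\mathcal{O}(E)$. By Lemma \ref{lem:sens}(ii) and $v=1$, replacing the detunings also moves the model by $\mathcal{O}(\sqrt{R\kappa/v}\,E)$.

The factors of $R$ and $v$ cancel, and we obtain
\begin{equation}
    d(\theta,\hat\theta)=\mathcal{O}\big(\sqrt\kappa\,(\eta+\zeta)\big). \label{eq:close}
\end{equation}
The theorem follows from $d(P,\hat\theta)\leq\eta+d(\theta,\hat\theta)$ and the choice of $\zeta$.
\end{proof}

\paragraph{Smaller Classes of Circuits.} The proof of \eqref{eq:close} uses the device only on calibration circuits. The theorem therefore remains true when both $d$ and $\opt$ refer to any subset of $\mathcal{C}(D,R)$ that contains them, for example the calibration circuits together with a family of quantum walks.

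\paragraph{Deeper Circuits.} For an integer $L$, the bounds of Lemmas \ref{lem:sens} and \ref{lem:path} on $d$ grow by $\sqrt L$ on the class $\mathcal{C}(D,LR)$. The same $\hat\theta$ thus has factor $\mathcal{O}(\sqrt{L\kappa})$ and additive error $\sqrt L\,\varepsilon$ on that class, and on any subset containing the calibration circuits. For $R=1$ this covers ordinary circuits of depth $LD$.

\paragraph{Drift.} Suppose the distribution of each shot may depend on the whole history, but always lies within $\eta$ of $Q_{\theta,C}$. Conditioning shot by shot still gives $\BC\geq(1-\eta^{2})^{BS}$ for a batch, given the past. Couple the batches one after another, and replace Hoeffding's inequality by the Azuma--Hoeffding inequality. Lemma \ref{lem:robust} and \eqref{eq:close} then hold unchanged.

\subsection{Analysis of the Approximation Factor}\label{subsec:limits}
Ordinary calibration matches each observed error frequency. The following example shows that this can be far from optimal, even when $\kappa=2$ and the number of shots is unlimited.

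\begin{proposition}\label{prop:naive}
In the UNM let $R=1$ and $1/n\leq v\leq1$, and let $\Theta$ contain a point with $s_{q}=m_{q}=v/2$ for all $q$. There is a device with $\opt(P)\leq(v/n)^{1/4}$ such that every model $\theta'$ reproducing its single-bit marginals on the circuit with no gates has $d(P,\theta')\geq0.06-(v/n)^{1/4}$.
\end{proposition}

\begin{proof}
Call the given point $\theta$. Let the device return uniformly random bits with probability $\beta=\sqrt{v/n}\leq v$, and follow $\theta$ otherwise. Then $\BC\geq\sqrt{1-\beta}$ on every circuit, so $d(P,\theta)\leq\sqrt\beta$.

On the circuit with no gates, $\theta$ and $\theta'$ produce independent bits with means $\mu=\frac12(1-e^{-v})$ and $\mu'=\mu+\beta e^{-v}/2\leq v$. The squared Hellinger distance per bit is at least $(\mu'-\mu)^{2}/(8\mu')\geq1/(32e^{2}n)$. Hence $d(\theta,\theta')^{2}\geq1-e^{-1/(32e^{2})}>0.06^{2}$, and the triangle inequality completes the proof.
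\end{proof}

The loss is a factor of order $n^{1/4}$ at a constant noise level and of order $\sqrt n$ at $v=1/n$.

We finally ask how much Theorem \ref{thm:main} can be improved. Say that an algorithm \textit{achieves} $(K,\varepsilon)$, with $K\geq1$, if for every device it returns $\hat\theta$ with $d(P,\hat\theta)\leq K\opt(P)+\varepsilon$ with probability at least $2/3$. It may choose its circuits adaptively and use unlimited computation.

\begin{theorem}\label{thm:lower}
Let $R=1$.

(i) Consider the UNM with all $s_{q}=0$ and with $m_{1}$ ranging over a fixed interval of positive length. For each $K<2$ there is an $\varepsilon>0$, independent of $n$, such that achieving $(K,\varepsilon)$ takes more than $2^{n-1}/10$ shots.

(ii) Consider the detuned model on a path with CNOTs in both directions, with every exposure ranging over $[1/\kappa,1]$ and $\kappa\geq200$. Put $\nu=\min\{n,\lfloor\kappa/200\rfloor\}$ and let $D\geq4\nu+4$. An algorithm that achieves $(K,0.01)$ with $N$ shots has
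\begin{equation*}
    K\geq\frac{\sqrt\nu}{20\big(2+\sqrt{\ln(10N)/2}\big)}.
\end{equation*}
\end{theorem}

The proof is in Appendix \ref{ap:lower}. Part (i) shows that some multiplicative loss is unavoidable for the model of \cite{GEZ}. Part (ii) shows that, with detuning and $\kappa=\mathcal{O}(n)$, Theorem \ref{thm:main} is optimal up to a factor $\mathcal{O}(\sqrt{\ln N})$. It also shows that the lower limit on the exposures cannot be dropped for this model, since the factor then grows like $\sqrt{n/\ln N}$.

\section{Conclusions and Future Work}\label{sec:concl}
We have shown that the heuristic search for noise parameters can be replaced by robust averaging followed by one convex program. The resulting model is physical, includes the relaxation times, and is within a factor $\mathcal{O}(\sqrt\kappa)$ of the best one in the worst case over circuits. The number of shots is linear in the number of qubits.

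The guarantee has limits. We have not optimized the constant $c$, and the bound is informative only when $\opt(P)$ is below $1/(c\sqrt\kappa)$. We make no numerical claim about the data of \cite{GEZ}. Fitting a model efficiently also does not make its circuits easy to simulate.

We do not know whether the dependence on $\kappa$ is necessary in the absence of coherent errors. Other models built from the channels of Section \ref{sec:channels} would be covered as soon as an analogue of Lemma \ref{lem:tests} is proved for them. A model that combines non-unital relaxation with crosstalk is the natural next case.

\appendix

\section{Calibration Circuits for the Sparse Pauli--Lindblad Model}\label{ap:spl}
Here we prove Lemma \ref{lem:tests} for the SPL model. The gauge, and the description of experiments as walks between supports, come from \cite{Chen23,CZJF}. What we need in addition is an inverse whose norm is bounded independently of $n$ and $D$.

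Let $F_{k}(W)$ be the sum of $\lambda_{k,W'}$ over all $W'$ that anticommute with $W$. The noise of layer $k$ multiplies $W$ by $e^{-F_{k}(W)}$. Write $W^{k}=U_{k}WU_{k}$, ignoring signs. For a set $T$ of qubits write $s(T)=\sum_{q\in T}s_{q}$, and likewise for other vectors.

\paragraph{Gauge Vectors.} For $\gamma\in\mathbb{R}^{n}$ let $\mathcal{D}_{\gamma}=\bigotimes_{q}\mathcal{D}(\gamma_{q})$, regarded as an invertible linear map. It commutes with single-qubit gates. Conjugating every noisy layer by $\mathcal{D}_{\gamma}$, and replacing $(s,m)$ by $(s+\gamma,m-\gamma)$, therefore changes no output distribution. This includes mid-circuit readout, as measured qubits are reset.

Since $U_{k}$ maps a one-qubit Pauli operator to an operator on one qubit or one edge, the conjugated layer is again of SPL form. The rates shift by a vector $g(\gamma)$ that is linear in $\gamma$ and independent of $\theta$. These are the gauge vectors. They change $F_{k}(W)$ by $\gamma(\supp W)-\gamma(\supp W^{k})$.

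\paragraph{Tests.} A \textit{step} $(k,W)$ leads from $\supp W^{k}$ to $\supp W$. A \textit{walk} from $T$ to $T'$ is a sequence of steps, each starting where the previous one ends. To run it, track the stabilizer $\prod_{q\in T}Z_{q}$ of the initial state. Before each step, rotate the tracked operator to $W^{k}$ by single-qubit Clifford gates, and then apply $U_{k}$. At the end rotate it to $+\prod_{q\in T'}Z_{q}$. The test is the parity of the outcomes on $T'$. It is flipped exactly by the errors that anticommute with the tracked operator, so its exponent is
\begin{equation}
    x=s(T)+\sum_{\text{steps}}F_{k}(W)+m(T'). \label{eq:walk}
\end{equation}
By telescoping, $x$ vanishes on gauge vectors.

For each centre $q$ we use the walks whose supports stay within distance two of $q$ and that have one of three forms: no step, one step, or a closed walk of two steps repeated $\lfloor D/2\rfloor$ times. There are $\mathcal{O}(1)$ of these per centre, and each has $x=\mathcal{O}(v)$ on $\Theta$. No error operator touches two tests whose centres are at distance at least six. Such tests can share a setting if they have the same sequence of layers, and they are then independent. There are $\mathcal{O}(1)$ sequences of layers, so a greedy colouring gives $\mathcal{O}(1)$ settings. This proves (a) and (b).

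\paragraph{Fixing the Gauge.} For each $q$ fix a layer $k(q)$ in which $q$ is matched, and call its partner $\bar q$. The gauge changes $F_{k(q)}(X_{\bar q}Z_{q})$ by $\gamma_{q}$. Given $\Delta$, we can therefore choose $g$ so that $\Delta+g$ satisfies
\begin{equation}
    F_{k(q)}(X_{\bar q}Z_{q})=0\quad\text{for all }q. \label{eq:fix}
\end{equation}
All quantities below are evaluated on $\Delta+g$.

Write $y\approx0$ if $D|y|$ is at most a constant times the sum of $|x_{i}(\Delta)|$ over the tests within a bounded distance of the qubits concerned. Subtracting the walk with no step in \eqref{eq:walk} shows that the sum of $F$ over each of our closed two-step walks is $\approx0$. In particular, for $W$ with both supports within distance two of a centre,
\begin{equation}
    F_{k}(W)+F_{k}(W^{k})\approx0. \label{eq:orbit}
\end{equation}

For one-qubit Pauli operators $W_{q},W_{t}$ on distinct qubits put
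\begin{equation*}
    J_{k}(W_{q},W_{t})=F_{k}(W_{q}W_{t})-F_{k}(W_{q})-F_{k}(W_{t}).
\end{equation*}
This vanishes unless $q$ and $t$ are adjacent. Because errors have weight at most two, every $W$ satisfies
\begin{equation}
    F_{k}(W)=\sum_{q}F_{k}(W_{q})+\sum_{q<t}J_{k}(W_{q},W_{t}). \label{eq:expand}
\end{equation}

\paragraph{Edges Without a Gate.} Let $q,t$ be adjacent and not matched to each other in layer $k$. We claim that $J_{k}(W_{q},W_{t})\approx0$. The operator $W_{q}^{k}$ equals $W_{q}$ if $q$ is unmatched or $W_{q}=Z$. Otherwise it is $W_{q}$ times $Z$ on the partner of $q$. The same holds for $t$, and $W_{q}^{k}$ and $W_{t}^{k}$ have disjoint supports.

Apply \eqref{eq:orbit} to $W_{q}W_{t}$, and subtract its instances for $W_{q}$ and $W_{t}$. By \eqref{eq:expand}, the sum of $2J_{k}(W_{q},W_{t})$ and at most three further terms $J_{k}$ is $\approx0$. Each further term concerns two qubits not matched to each other and has strictly more letters $Z$. The claim follows for two letters $Z$, then for one, and then for none.

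\paragraph{Gates and Unmatched Qubits.} Let $W$ be supported on an unmatched qubit or within a matched pair $\{q,t\}$ of layer $k$. If the step $(k,W)$ preserves the support, then taking it twice is a closed walk, and $F_{k}(W)\approx0$. This covers every one-qubit $Z$.

Otherwise the step adds or removes one qubit, say $q$. Any step that adds $q$ to $\{t\}$ and any step that removes it form a closed walk. Put $f=F_{k}(X_{t}Z_{q})$. All removing steps then have $F_{k}\approx-f$, and all adding steps have $F_{k}\approx f$. It remains to show that $f\approx0$.

If $t=\bar q$, add $q$ in layer $k(q)$, remove it in layer $k$, and use \eqref{eq:fix}. If $t\neq\bar q$, the steps
\begin{equation*}
    \big(k(q),X_{\bar q}Z_{q}Z_{t}\big)\quad\text{and}\quad\big(k,Z_{\bar q}X_{t}\big)
\end{equation*}
form the closed walk $\{\bar q,t\}\to\{\bar q,q,t\}\to\{\bar q,t\}$. By \eqref{eq:expand} and the previous claim, the first step contributes $\approx F_{k(q)}(X_{\bar q}Z_{q})+F_{k(q)}(Z_{t})\approx0$. The second contributes $\approx F_{k}(Z_{\bar q})+F_{k}(X_{t})\approx-f$. Thus $f\approx0$ in both cases.

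\paragraph{Recovering the Rates.} We now have $F_{k}(W_{q})\approx0$ and $J_{k}(W_{q},W_{t})\approx0$ for all arguments. Let $H$ be the invertible $3\times3$ matrix with zeros on the diagonal and ones elsewhere. The nine values of $J_{k}$ on an edge are obtained from its nine weight-two rates by the matrix $-2H\otimes H$. These rates are therefore $\approx0$. Up to such rates, the three values $F_{k}(W_{q})$ are obtained from the weight-one rates on $q$ by $H$. These are $\approx0$ as well.

The walk at $\{q\}$ with no step has exponent $s_{q}+m_{q}$. By \eqref{eq:fix}, the single step $(k(q),X_{\bar q}Z_{q})$ has exponent $s_{\bar q}+m_{\bar q}+m_{q}$. So $m_{q}$ and $s_{q}$ are signed sums of at most three exponents.

Every exposure of $\Delta+g$ is thus at most a constant times a sum of $\mathcal{O}(1)$ nearby values $|x_{i}(\Delta)|$. Each test occurs in $\mathcal{O}(1)$ such sums. Squaring and summing proves (c). \qed

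\section{Lower Bounds on the Approximation Factor}\label{ap:lower}
Here we prove Theorem \ref{thm:lower}. Both parts hide a discrepancy in circuits that the algorithm is unlikely to run, as in the lower bounds for misspecified linear models of \cite{Du,Lattimore}.

\paragraph{A Common Step.} Let $P^{0}$ follow a model $\theta_{0}\in\Theta$ exactly. Let $P^{z}$ be a device indexed by a random variable $z$, such that $\Pr_{z}[P^{z}_{C}\neq P^{0}_{C}]\leq1/(10N)$ for every fixed $C$. Suppose an algorithm achieves $(K,\varepsilon)$ with $N$ shots.

Its run on $P^{0}$ is independent of $z$. By a union bound, its runs on $P^{0}$ and $P^{z}$ can be coupled to agree with probability at least $9/10$. With positive probability both runs succeed and return the same $\hat\theta$. Since $\opt(P^{0})=0$, the triangle inequality gives
\begin{equation}
    d(P^{z},\theta_{0})\leq K\opt(P^{z})+2\varepsilon\quad\text{for some }z. \label{eq:hide}
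\end{equation}

\paragraph{Part (i).} Choose $\theta_{0},\theta_{1/2},\theta_{1}\in\Theta$ that differ only in $m_{1}$, where $\theta_{y}$ has flip probability $\sin^{2}(\phi+y\beta)$ for some $\phi$ and a small $\beta>0$. By data processing,
\begin{equation*}
    h(Q_{\theta_{y},C},Q_{\theta_{y'},C})\leq\sqrt2\,\sin(|y-y'|\beta/2),
\end{equation*}
with equality whenever $C$ leaves qubit $1$ idle and measures it.

Let $z$ be uniform among the $2^{n-1}$ circuits that apply $X$ to a subset of the other qubits and then measure all qubits. Let $P^{z}$ follow $\theta_{1}$ on $z$ and $\theta_{0}$ elsewhere. Comparison with $\theta_{1/2}$ gives $\opt(P^{z})\leq\sqrt2\sin(\beta/4)$. If $N\leq2^{n-1}/10$, then \eqref{eq:hide} yields $\sin(\beta/2)\leq K\sin(\beta/4)+\sqrt2\,\varepsilon$. For $K<2$ this is false once $\beta$, and then $\varepsilon$, are small enough.

\paragraph{Part (ii).} Let $\theta_{0}$ have all exposures equal to $1/\kappa$ and no detuning. For $z\in[-1,1]^{\nu}$ let $\theta_{z}$ have the same rates, with $\omega_{q}=z_{q}/(\nu D)$ on the first $\nu$ qubits and no detuning elsewhere. We take $z$ uniform in $\{\pm1\}^{\nu}$.

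We first show that a fixed circuit rarely distinguishes $\theta_{z}$ from $\theta_{0}$. Let $\psi(z)$ be its purified final state, with the detuning rotations kept as unitaries and all other isometries independent of $z$. Each $z_{q}$ enters at most $D$ rotations, so
\begin{equation*}
    \|\partial_{q}\psi\|\leq\frac{1}{2\nu},\qquad\|\partial_{q}^{2}\psi\|\leq\frac{1}{4\nu^{2}}.
\end{equation*}
Replacing the random signs by zero one at a time and using Taylor's theorem gives $\|\mathbb{E}\psi-\psi(0)\|\leq1/(8\nu)$. Flipping one sign moves $\psi$ by at most $1/\nu$. Orthogonality of martingale differences therefore gives $\mathbb{E}\|\psi-\mathbb{E}\psi\|\leq1/\sqrt\nu$. By McDiarmid's inequality, $\|\psi-\mathbb{E}\psi\|$ exceeds $(1+y)/\sqrt\nu$ with probability at most $e^{-2y^{2}}$. As $h\leq\|\psi(z)-\psi(0)\|$, we have
\begin{equation*}
    h(Q_{\theta_{z},C},Q_{\theta_{0},C})\leq\eta:=\frac{2+\sqrt{\ln(10N)/2}}{\sqrt\nu}
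\end{equation*}
except with probability $1/(10N)$. Let $P^{z}$ follow $\theta_{0}$ on the circuits where this inequality holds, and $\theta_{z}$ on the others. Then $\opt(P^{z})\leq d(P^{z},\theta_{z})\leq\eta$, and \eqref{eq:hide} applies.

We next give a circuit, depending on $z$, that does distinguish the two models. Prepare a GHZ state on the first $\nu$ qubits with a Hadamard gate and a chain of CNOTs, and apply $X$ wherever $z_{q}=-1$. Idle for $\lfloor D/2\rfloor$ layers of duration one. Undo the $X$ gates and the CNOTs, and measure $Y$ on qubit $1$. All other idles have duration zero. The depth is $2\nu+2+\lfloor D/2\rfloor\leq D$.

If all rates were zero, the outcome would have mean $0$ under $\theta_{0}$ and mean $\sin(\lfloor D/2\rfloor/D)\geq\sin(1/3)$ under $\theta_{z}$. These distributions are at total variation distance at least $0.16$. Each noise channel has the form $e^{r\mathcal{L}}$ with $\|\mathcal{L}\|_{\diamond}\leq2$, where $r$ is its rate times any duration, so it changes the output by at most $r$ in total variation. At most $6\nu$ rates are involved, each of exposure $1/\kappa$. The noise therefore changes each of the two distributions by at most $6\nu/\kappa\leq0.03$. Their Hellinger distance is at least $0.1/\sqrt2>0.07$.

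If $\eta<0.07$, then $P^{z}$ follows $\theta_{z}$ on this circuit, and \eqref{eq:hide} gives $0.07\leq K\eta+0.02$. That is, $K\geq1/(20\eta)$. If $\eta\geq0.07$, the same bound holds because $K\geq1$. \qed

\end{document}
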